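# A short proof of travel time rigidity for stationary spacetimes near Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uhlmann, Yang and Zhou showed that, under several a priori assumptions, the boundary time separation function determines a stationary metric close to the Minkowski metric. We give a short, self-contained proof. It uses the method of characteristics, integration by parts, Plancherel's theorem, and division of a quadratic polynomial by a linear form. It needs only $C^2$-closeness, and it does not use their $H^2$–$H^1$ bound, their spatial distance assumption, or convexity of the domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $\delta=-dt^2+dx^2$. Call a smooth Lorentzian metric
$$g=-\lambda(x)\,dt^2+\omega(x)\otimes dt+dt\otimes\omega(x)+h(x)$$
on $\mathbb R^{1+n}$ *admissible* if $\lambda>0$, $h$ is Riemannian, and $g=\delta$ outside $\mathbb R\times\Omega$. The time orientation is given by $\partial_t$. The *time separation* $\tau_g(z_0,z)$ is the supremum of the lengths $\int\sqrt{-g(\dot\gamma,\dot\gamma)}\,ds$ of future causal curves from $z_0$ to $z$. It is $0$ if there is no such curve.

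As in [UYZ], $g$ satisfies the *orthogonal assumption* for a hyperplane $\Pi\subset\mathbb R^n\setminus\Omega$ if $\omega(\dot\sigma)=0$ along every $h$-geodesic $\sigma$ normal to $\Pi$.

**Theorem.** *Let $T>\operatorname{diam}\Omega$ and $\Gamma=[0,T]\times\partial\Omega$. There is $\varepsilon=\varepsilon(\Omega,T)>0$ with the following property. Let $g_1,g_2$ be admissible, with $\|g_j-\delta\|_{C^2}\le\varepsilon$ and $\tau_{g_1}=\tau_{g_2}$ on $\Gamma\times\Gamma$.*

*(a) There are a smooth diffeomorphism $\psi$ of $\overline\Omega$ and $\phi\in C^\infty(\overline\Omega)$, with $\psi=\mathrm{Id}$ and $\phi=0$ on $\partial\Omega$, such that*
$$g_2=\Phi^*g_1,\qquad \Phi(t,x)=(t+\phi(x),\psi(x)).$$

*(b) If $g_1$ and $g_2$ satisfy the orthogonal assumption for the same hyperplane, then (a) holds with $\phi=0$, so that $g_2=(\mathrm{Id}\times\psi)^*g_1$.*

### Previous results

The main theorem of Uhlmann, Yang and Zhou [UYZ, Theorem 1.3] is statement (b), for all $T$ larger than some $T_0$, under four further hypotheses:

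1. $\Omega$ is strictly convex.
2. The metrics are $\varepsilon$-close to $\delta$ in $C^{2n+6}$.
3. $\|g_1-g_2\|_{H^2}\le K\|g_1-g_2\|_{H^1}$, and $\varepsilon$ depends on $K$.
4. The distances of $h_1$ and $h_2$ agree on boundary pairs whose difference is almost normal to $\Pi$.

To recover their theorem, fix any $T_0>\operatorname{diam}\Omega$ and apply (b) to the data on $[0,T_0]\times\partial\Omega$. Their proof follows Stefanov and Uhlmann [SU]. It recovers the scattering relation, derives a weighted ray transform, and estimates that transform as a Fourier integral operator with finitely smooth symbols.

The closest later result I know is due to Muñoz-Thon [M1, Theorem 1.2]. He proves local rigidity from timelike scattering data near generic simple stationary metrics, in $C^m$ for large $m$, up to the gauge in (a). He does not need hypotheses 3 and 4 or the orthogonal assumption. His proof reduces the problem to magnetic systems with a potential [M2], and from there to the microlocal theory of the magnetic ray transform in [DPSU]. Stefanov [S] had used a related reduction for null geodesics.

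For Riemannian metrics, Burago and Ivanov [BI] proved boundary rigidity of all metrics $C^2$-close to the Euclidean one. Oksanen, Rakesh and Salo [ORS] proved uniqueness for Lorentzian metrics $C^2$-close to $\delta$ from different data, namely the Cauchy data of the wave equation.

### What is new

The main contribution is the proof. It uses no scattering relation, ray transform, microlocal analysis or elliptic theory, and it quotes no rigidity or injectivity theorem. To my knowledge the statement is also new with only $C^2$-closeness, and without convexity.

Here is the idea. Each metric has solutions $S_j(x,v)\approx x\cdot v$ of the eikonal equation, and the data force $S_1=S_2$ on $\partial\Omega$. Their difference $u$ satisfies $v\cdot\nabla_xu\approx q$, where $q$ is a quadratic polynomial in $v$ that encodes the difference of the metrics. If this equation were exact, then $\hat u=\hat q/(ik\cdot v)$ would have to be affine in $v$. But a change of coordinates removes the affine part of $u$. An energy estimate shows that the error in the equation is harmless.

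Several ingredients have precedents. Lemma 1 is an energy estimate of the type introduced by Mukhometov [Mu] and used for kinetic equations by Amirov [A] and others. Fixing the gauge by eikonal solutions appears in [ORS], and averaging distance-like functions over directions appears in [BI].

### Conventions

Fix $\alpha$ with $\operatorname{diam}\Omega/T<\alpha<1$, and put
$$V=\{v\in\mathbb R^n:\alpha<|v|<1\}.$$
Fix a real radial function $\chi\in C_c^\infty(V)$ that is not identically zero. Fix a closed ball $B=\{|x|\le R\}$ containing the $2T$-neighbourhood of $\overline\Omega$.

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$, $T$ and these choices. We always take $\varepsilon$ sufficiently small. An unmarked norm is the $L^2$ norm in all variables of the function.

## 2. Two linear lemmas

**Lemma 1 (energy estimate).** *Let $X=a(x,v)\cdot\nabla_x$, where $a$ is smooth and $a=v+O(\varepsilon)$ in $C^1(\overline\Omega\times V)$. Let $w\in C^\infty(\overline\Omega\times V)$ be real, and suppose that it vanishes when $x\in\partial\Omega$ and when $v\notin\operatorname{supp}\chi$. Then*
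$$\|\nabla_xw\|\le C\|\nabla_v(Xw)\|.$$

*Proof.* Put $f=Xw$. Differentiation gives
$$\nabla_vf=X\nabla_vw+\nabla_xw+O(\varepsilon|\nabla_xw|),\qquad \nabla_xf=X\nabla_xw+O(\varepsilon|\nabla_xw|).\tag{1}$$
Each component $b$ of $\nabla_vw$ vanishes for $x\in\partial\Omega$. Hence
$$0=\iint\operatorname{div}_x\big((x\cdot v)\,b^2a\big)=\iint\Big[\big(|v|^2+O(\varepsilon)\big)b^2+2(x\cdot v)\,b\,Xb\Big].$$
Since $|v|>\alpha$, this gives $\|b\|\le C\|Xb\|$. By (1),
$$\|\nabla_vw\|\le C\big(\|\nabla_vf\|+\|\nabla_xw\|\big).\tag{2}$$

Now multiply the two equations in (1) by $\nabla_xw$ and $\nabla_vw$ respectively, add them, and integrate. Integration by parts produces no boundary terms and gives
$$\iint\nabla_xf\cdot\nabla_vw=-\iint f\sum_i\partial_{x_i}\partial_{v_i}w=\iint\nabla_vf\cdot\nabla_xw,$$
$$\iint X(\nabla_vw\cdot\nabla_xw)=-\iint(\operatorname{div}_xa)\,\nabla_vw\cdot\nabla_xw.$$
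As $\operatorname{div}_xa=O(\varepsilon)$, we obtain
$$\|\nabla_xw\|^2\le2\|\nabla_vf\|\,\|\nabla_xw\|+C\varepsilon\|\nabla_xw\|\big(\|\nabla_xw\|+\|\nabla_vw\|\big).$$
Insert (2) and absorb the term $C\varepsilon\|\nabla_xw\|^2$. ∎

**Lemma 2 (division).** *For every $\eta>0$ there is $C_\eta$ such that*
$$\|\chi Q\|^2\le\eta\|W\|^2+C_\eta\|(\theta\cdot v)W-\chi Q\|^2$$
*for all unit vectors $\theta\in\mathbb R^n$, all complex polynomials $Q(v)$ of degree at most $2$, and all $W\in L^2(V)$ that are orthogonal to $\chi A$ for every affine function $A(v)$.*

*Proof.* Suppose this fails for some $\eta$. Then there are $\theta_i,Q_i,W_i$ as in the statement with
$$\|\chi Q_i\|=1,\qquad\|W_i\|^2\le1/\eta,\qquad\|(\theta_i\cdot v)W_i-\chi Q_i\|\to0.$$
The $Q_i$ lie in a finite-dimensional space on which $\|\chi Q\|$ is a norm. So along a subsequence $\theta_i\to\theta$, $Q_i\to Q\ne0$, and $W_i\to W$ weakly. The limit $W$ is orthogonal to every $\chi A$, and $(\theta\cdot v)W=\chi Q$.

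Rotate so that $\theta\cdot v=v_1$. Write $v=(v_1,v')$ and $Q=v_1A(v)+Q(0,v')$ with $A$ affine. Then
$$\chi(v)\,Q(0,v')/v_1=W-\chi A\in L^2(V).$$
Since $1/v_1$ is not square integrable near $0$, we have $Q(0,v')=0$ wherever $\chi(0,v')\ne0$. These $v'$ form a nonempty open set, because $\chi$ is radial and $n\ge2$. Hence $Q(0,\cdot)=0$ and $W=\chi A$. Orthogonality gives $A=0$, so $Q=0$, a contradiction. ∎

## 3. Plane waves

Let $g$ be admissible with $\|g-\delta\|_{C^2}\le\varepsilon$. Define
$$H(x,\xi)=\tfrac12\big(1+g^{-1}(\zeta,\zeta)\big),\qquad \zeta=-dt+\xi\cdot dx.$$
This is a quadratic polynomial in $\xi$, equal to $\frac12|\xi|^2$ for $x\notin\Omega$. It determines the quadratic form $g^{-1}$ by homogeneity, and hence it determines $g$.

We solve the eikonal equation by characteristics. For $|y|\le R+1$ and $v\in\overline V$, the *ray* $(\sigma(s),\xi(s))$ is the solution of
$$\dot\sigma=\nabla_\xi H,\qquad\dot\xi=-\nabla_xH,\qquad(\sigma,\xi)=(y+sv,v)\ \text{ for }s\le-(2R+1)/\alpha.$$
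Along it $H=\frac12|v|^2$. For bounded $\xi$, the Hamiltonian vector field is $O(\varepsilon)$-close in $C^1$ to the free field $(\xi,0)$. Gronwall's inequality therefore gives
$$(\sigma(s),\xi(s))=(y+sv,v)+O(\varepsilon)$$
in $C^1$ with respect to $(y,v)$, uniformly for $s\le0$.

In particular $y\mapsto\sigma(0)$ is $C^1$-close to the identity. For $x\in B$, the equation $\sigma(0)=x$ thus has a unique solution $y(x,v)$ with $|y|\le R+1$. This solution is smooth, and $y=x+O(\varepsilon)$ in $C^1$. Using the corresponding ray, set
$$S(x,v)=y\cdot v+\int_{-\infty}^0\big(\xi\cdot\dot\sigma-|v|^2\big)\,ds.\tag{3}$$
The integrand vanishes until the ray meets $\overline\Omega$.

Let a prime denote a directional derivative in $y$, with $v$ fixed. Hamilton's equations give
$$(\xi\cdot\dot\sigma)'=\frac d{ds}(\xi\cdot\sigma')+\big(H(\sigma,\xi)\big)'=\frac d{ds}(\xi\cdot\sigma').$$
So the derivative of the right side of (3) is $\xi(0)\cdot\sigma'(0)$, which means that $\nabla_xS=\xi(0)$. Consequently, on $B\times\overline V$,
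$$H(x,\nabla_xS)=\tfrac12|v|^2,\tag{4}$$
$$S=x\cdot v+O(\varepsilon)\ \text{ in }C^0,\qquad\nabla_xS=v+O(\varepsilon)\ \text{ in }C^1,\tag{5}$$
$$S(x,v)=x\cdot v\quad\text{if the half-line }\{x+sv:s\le0\}\text{ misses }\Omega.\tag{6}$$
For (6), note that such a half-line is itself the ray, with $y=x$.

From now on $g_1,g_2$ are as in the Theorem, and $H_j,S_j$ are the corresponding functions. The data are used only in the next lemma.

**Lemma 3.** *$S_1=S_2$ on $\partial\Omega\times V$.*

*Proof.* Fix $v\in V$. Put $\mu=\sqrt{1-|v|^2}$ and $F_j(t,x)=t-S_j(x,v)$. By (4),
$$g_j^{-1}(dF_j,dF_j)=-\mu^2\quad\text{on }\mathbb R\times B.\tag{7}$$

Let $x\in\partial\Omega$, and take the $g_1$-ray with $\sigma(0)=x$. Let $-\ell\le0$ be the first parameter at which it meets $\overline\Omega$, and put $x_0=\sigma(-\ell)=y-\ell v\in\partial\Omega$. By (6),
$$S_1(x_0,v)=S_2(x_0,v)=x_0\cdot v.$$
If $\ell=0$ we are done, so assume $\ell>0$.

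Lift $\sigma|_{[-\ell,0]}$ to the curve $\gamma=(t,\sigma)$ with $\dot\gamma=g_1^{-1}\zeta$ and $t(-\ell)=0$. Call its endpoints $z_0$ and $z$. Since $\dot t=1+O(\varepsilon)$ and $\dot\sigma=v+O(\varepsilon)$,
$$0<t(0)\le(1+C\varepsilon)\operatorname{diam}\Omega/\alpha<T,$$
so $z_0,z\in\Gamma$. Moreover $\dot t-\xi\cdot\dot\sigma=-g_1(\dot\gamma,\dot\gamma)=\mu^2$. Thus $\gamma$ is future timelike of length $\mu\ell$, and (3) gives
$$F_1(z)-F_1(z_0)=\int_{-\ell}^0(\dot t-\xi\cdot\dot\sigma)\,ds=\mu^2\ell\le\mu\,\tau_{g_1}(z_0,z).\tag{8}$$

In particular $\tau_{g_2}(z_0,z)=\tau_{g_1}(z_0,z)>0$, so there are future $g_2$-causal curves $\beta$ from $z_0$ to $z$. Each has coordinate speed $|dx/dt|\le2$, so it stays in $\mathbb R\times B$. By (7) and the reverse Cauchy–Schwarz inequality,
$$dF_2(\dot\beta)\ge\mu\sqrt{-g_2(\dot\beta,\dot\beta)}.$$
Integrating and taking the supremum over $\beta$, we get
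$$\mu\,\tau_{g_2}(z_0,z)\le F_2(z)-F_2(z_0).\tag{9}$$
Since $F_1(z_0)=F_2(z_0)$, inequalities (8) and (9) give $S_2(x,v)\le S_1(x,v)$. Exchanging the metrics gives equality. ∎

## 4. Proof of part (a)

**Step 1. Match the affine parts.** For each $x\in B$, write the orthogonal projection of $S_j(x,\cdot)$ onto the affine functions in $L^2(\chi^2dv)$ as
$$c_j(x)+Y_j(x)\cdot v.$$
The projection commutes with $x$-derivatives. So (5) gives $c_j=O(\varepsilon)$ and $Y_j=\mathrm{Id}+O(\varepsilon)$ in $C^2(B)$. On the smaller ball $\{|x|\le R-T\}\supset\overline\Omega$ we can therefore define the smooth maps
$$\psi=Y_1^{-1}\circ Y_2,\qquad\phi=c_1\circ\psi-c_2.$$
Both $\psi-\mathrm{Id}$ and $\phi$ are $O(\varepsilon)$ in $C^2$, and by Lemma 3 both vanish on $\partial\Omega$.

The extension of $(\psi-\mathrm{Id})|_{\overline\Omega}$ by zero is a contraction of $\mathbb R^n$. Hence $\psi|_{\overline\Omega}$ extends by the identity to a bijection of $\mathbb R^n$. As $d\psi$ is invertible, $\psi$ is a diffeomorphism of $\overline\Omega$.

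Let $\Phi(t,x)=(t+\phi(x),\psi(x))$, and let $\tilde H$ be the Hamiltonian of $\tilde g=\Phi^*g_1$. The pullback of $t-S_1$ under $\Phi$ is $t-\tilde S$, where
$$\tilde S(x,v)=S_1(\psi(x),v)-\phi(x).$$
Thus $\tilde H$ and $\tilde S$ satisfy (4) on $\overline\Omega\times V$. By the chain rule, $\tilde g=\delta+O(\varepsilon)$ and $\nabla_x\tilde S=v+O(\varepsilon)$ in $C^1$.

By construction, $\tilde S$ and $S_2$ have the same affine projection, and they agree for $x\in\partial\Omega$. Therefore
$$w=\chi\,(\tilde S-S_2)$$
vanishes for $x\in\partial\Omega$, and $w(x,\cdot)$ is orthogonal in $L^2(V)$ to $\chi A$ for every affine $A$.

**Step 2. Subtract the eikonal equations.** Put
$$q=H_2-\tilde H,\qquad M=\|\chi(v)\,q(x,v)\|_{L^2(\Omega\times V)}.$$
It suffices to show that $M=0$. Indeed, $q(x,\cdot)$ is a polynomial, so this implies $H_2=\tilde H$ and hence $g_2=\tilde g$.

By (4), $\tilde H(x,\nabla_x\tilde S)-\tilde H(x,\nabla_xS_2)=q(x,\nabla_xS_2)$. Since $\tilde H$ is quadratic in $\xi$, multiplying by $\chi$ gives the exact equation
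$$a\cdot\nabla_xw=\chi\,q(x,\nabla_xS_2),\qquad a=\nabla_\xi\tilde H\big(x,\tfrac12\nabla_x(\tilde S+S_2)\big).\tag{10}$$
Here $a=v+O(\varepsilon)$ in $C^1$.

Let $f=\chi\,q(x,\nabla_xS_2)$. The coefficients of $q(x,\cdot)$ are bounded by $C\|\chi q(x,\cdot)\|_{L^2(V)}$, by equivalence of norms in finite dimensions. So (5) gives
$$\|\nabla_vf\|\le CM,\qquad\|f-\chi\,q(x,v)\|\le C\varepsilon M.$$
Put
$$r=v\cdot\nabla_xw-\chi\,q(x,v)=(v-a)\cdot\nabla_xw+\big(f-\chi\,q(x,v)\big).$$
Lemma 1 applied to (10) now yields a constant $C_0$, independent of $\varepsilon$, such that
$$\|\nabla_xw\|\le C_0M,\qquad\|r\|\le C_0\varepsilon M.\tag{11}$$

**Step 3. Take the Fourier transform.** Extend $w$, $q$ and $r$ by zero for $x\notin\Omega$. Since $w$ vanishes on $\partial\Omega$, its extension has no boundary term in its gradient. The unitary Fourier transform in $x$ therefore gives, for $k\ne0$,
$$\hat r(k,v)=\Big(\frac k{|k|}\cdot v\Big)\,i|k|\hat w(k,v)-\chi(v)\,\hat q(k,v).$$
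Apply Lemma 2 with $\theta=k/|k|$, $W=i|k|\hat w(k,\cdot)$ and $Q=\hat q(k,\cdot)$. The orthogonality hypothesis holds by Step 1. Integrating in $k$ and using Plancherel's theorem and (11), we obtain
$$M^2\le\eta\|\nabla_xw\|^2+C_\eta\|r\|^2\le C_0^2\big(\eta+C_\eta\varepsilon^2\big)M^2.$$
Choose $\eta=1/(4C_0^2)$, and then $\varepsilon$ so small that $C_0^2C_\eta\varepsilon^2\le1/4$. Then $M^2\le M^2/2$, so $M=0$. ∎

## 5. Proof of part (b)

We show that the orthogonal assumption provides geodesics lying in $\{t=0\}$, and that $\Phi$ maps those of $g_2$ to those of $g_1$.

First extend $\Phi$ by the identity outside $\mathbb R\times\overline\Omega$. At a boundary point, the differential $d\Phi$ computed from inside is a Lorentz transformation that fixes the timelike tangent hyperplane pointwise. It is therefore the identity or a reflection. Being close to the identity, it is the identity.

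The transformation law for Christoffel symbols expresses the second derivatives of $\Phi$ linearly in the Christoffel symbols of $g_1$ and $g_2$. These vanish on the boundary. So the extension is a $C^2$ isometry, and it maps $g_2$-geodesics to $g_1$-geodesics.

Let $\nu$ be the unit normal of $\Pi$ pointing to the side that contains $\Omega$. Apply construction (3) to the metric $-dt^2+h_j$ with $v=\nu$, and call the result $\rho_j(x)$. Its rays are $h_j$-geodesics normal to $\Pi$. Their velocity field on $B$ is
$$N_j=h_j^{-1}d\rho_j=\nu+O(\varepsilon),$$
which has $h_j$-length $1$ by (4). The orthogonal assumption gives $\omega_j(N_j)=0$.

Regard $N_j$ as a vector field on $\mathbb R\times B$ with zero $t$-component. Then
$$g_j(N_j,\cdot)=\omega_j(N_j)\,dt+h_j(N_j,\cdot)=d\rho_j.$$
Thus $N_j$ is a $g_j$-gradient of constant length, so its integral curves are $g_j$-geodesics.

Fix $x\in\Omega$, and follow the integral curve $\gamma$ of $N_2$ backwards from $(0,x)$ for parameter time $T$. It stays in $\{0\}\times B$. Since $T>\operatorname{diam}\Omega$, it reaches a point $(0,x_*)$ with
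$$x_*\cdot\nu<\min_{p\in\overline\Omega}p\cdot\nu.$$
Near that point $\Phi=\mathrm{Id}$, and $N_1=N_2=\nu$ by (6). By uniqueness of geodesics, the $g_1$-geodesic $\Phi\circ\gamma$ is the integral curve of $N_1$ from $(0,x_*)$. It therefore lies in $\{t=0\}$. It passes through $\Phi(0,x)=(\phi(x),\psi(x))$, so $\phi(x)=0$. ∎

**Remark.** For $g=-dt^2+h$ the orthogonal assumption is trivially satisfied. Also $\tau_g((t,x),(t',x'))$ equals $\sqrt{(t'-t)^2-d_h(x,x')^2}$ if $t'-t\ge d_h(x,x')$, and equals $0$ otherwise. So (b) also contains the Riemannian result [UYZ, Theorem 1.5], with $C^2$ in place of $C^{2n+6}$.
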